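\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\SCA}{\textsc{Structured $k$-Connectivity Augmentation}}

\begin{document}

\title{A Short Proof of the Dichotomy for\\ Structured Connectivity Augmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
In structured connectivity augmentation, a $(k-1)$-edge-connected graph $G$ has to be made $k$-edge-connected by placing a copy of a given graph $H$ on its vertices at minimum cost. Fomin, Golovach and Thilikos proved a dichotomy for $k=1,2$: the problem is solvable in polynomial time when $H$ has bounded vertex-cover number, and it is \NP-complete when $H$ ranges over any hereditary class of unbounded vertex-cover number. We give a short proof of this theorem, with the same running times. The algorithms rest on one augmenting-path argument and one uncrossing step, and the main hardness case is a single reduction from \textsc{Satisfiability}. The proof works for every $k$, so it also settles the case $k\geq 3$, which these authors left open.
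\end{abstract}

\section{Introduction}\label{sec:intro}

Connectivity augmentation asks for a cheapest set of new edges that raises the connectivity of a graph. Fomin, Golovach and Thilikos~\cite{FGT} introduced a version in which the shape of the added edge set is prescribed. Given simple graphs $G$ and $H$ and an injection $\varphi\colon V(H)\to V(G)$, the \emph{superposition} $G\oplus_\varphi H$ is the simple graph on $V(G)$ with the edge set $E(G)\cup\{\varphi(x)\varphi(y)\mid xy\in E(H)\}$. In particular, an edge of $H$ that lands on an edge of $G$ adds no connectivity. Throughout, \emph{$k$-connected} means $k$-edge-connected, and all graphs are $0$-connected. For $k\geq1$, the problem is the following.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\SCA\\[3pt]
\begin{tabular}{@{}p{0.08\textwidth}p{0.87\textwidth}@{}}
\emph{Input:} & A $(k-1)$-connected graph $G$, a graph $H$, weights $\omega\colon\binom{V(G)}{2}\to\mathbb{N}_0$, and a budget $W\in\mathbb{N}_0$.\\
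\emph{Task:} & Determine whether some injection $\varphi\colon V(H)\to V(G)$ makes $G\oplus_\varphi H$ $k$-connected and has weight $\omega(\varphi)=\sum_{xy\in E(H)}\omega(\varphi(x)\varphi(y))\leq W$.
\end{tabular}
\end{minipage}}
\end{center}

The main result of~\cite{FGT} is a dichotomy with three parts, Theorems~1--3 there (we refer to the arXiv version). If $H$ has a vertex cover of size at most $t$, then the problem is solvable in time $|V(G)|^{\Oh(t)}\log W$ for $k=1$, and in time $|V(G)|^{\Oh(2^t)}\log W$ for $k=2$. If $H$ ranges over a hereditary class of unbounded vertex-cover number, then the problem is strongly \NP-complete for every $k\geq 1$.

\medskip\noindent\textbf{Our results.}
We prove all three parts, as Theorems~\ref{thm:one}--\ref{thm:hard} below. The proof is shorter in three places.

\begin{itemize}
\item The algorithms first guess the positions of a few vertices of $H$ that suffice to tie the vertex cover together. In~\cite{FGT}, such vertices are found by separate inductions for $k=1$ and $k=2$, the latter with a case analysis of bridges. Here one observation serves for all $k$: an augmenting path that has no inner vertex in the image of the cover uses at most two added edges.
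\item For $k=2$, the remaining vertices are placed in~\cite{FGT} by a dynamic program over pendant biconnected components, whose tables are filled by solving matching problems. Here they are placed in a single pass over the vertices of $G$.
\item When $H$ is a matching, hardness is proved in~\cite{FGT} by two reductions, from \textsc{Hamiltonian Path} in cubic graphs for $k=1$ and from weighted tree augmentation for $k\geq2$. We use one reduction from \textsc{Satisfiability}.
\end{itemize}

The conclusions are also stronger. The bound $|V(G)|^{\Oh(2^t)}\log W$ holds for every $k$, which answers the first question in~\cite[Section~5]{FGT} and extends the dichotomy to all $k$. The hardness holds already for weights in $\{0,1\}$ and $W=0$.

\medskip\noindent\textbf{Related work.}
The closest work is~\cite{FGT} itself, and we are not aware of another proof of the dichotomy. We keep its overall plan of guessing a small part of $\varphi$ and extending it optimally. The ideas of solving the extension for $k=1$ as an assignment problem, of counting vertices of $H$ with equal neighborhoods, and of treating cliques and bicliques through \textsc{Subgraph Isomorphism} also come from there. No result of~\cite{FGT} is used, and its separate results on unweighted graphs are not discussed here.

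Uncrossing of minimum cuts is a standard tool in connectivity augmentation; see Frank~\cite{Frank}. The Ramsey-type Lemma~\ref{lem:ramsey} appears in the work of Curticapean and Marx~\cite{CM} and of Lozin~\cite{Lozin}, and we include its usual proof. Encoding a truth value by the two perfect matchings of an even cycle is a familiar device, used for instance in~\cite{Luhmann}.

\section{Preliminaries}\label{sec:defs}

We write $V=V(G)$ and $n=|V|$. The neighborhood of $z$ in $H$ is $N_H(z)$, and the \emph{vertex-cover number} $\beta(H)$ is the least size of a set meeting all edges of $H$. A class is \emph{hereditary} if it is closed under taking induced subgraphs. The graph $sK_2$ consists of $s$ disjoint edges. An injection $\varphi\colon V(H)\to V$ is \emph{feasible} if $G\oplus_\varphi H$ is $k$-connected.

For a graph $F$ on $V$ and $S\subseteq V$, let $d_F(S)$ be the number of edges \emph{leaving} $S$, that is, having exactly one end in $S$. Thus $F$ is $k$-connected if and only if $d_F(S)\geq k$ whenever $\emptyset\neq S\neq V$. We have $d_F(S)=d_F(V\setminus S)$ and, by counting the contribution of each edge,
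\begin{equation}\label{eq:submod}
d_F(S\cap S')+d_F(S\cup S')\leq d_F(S)+d_F(S').
\end{equation}
We say that $S$ \emph{splits} a set $T$ if both $T\cap S$ and $T\setminus S$ are nonempty.

We use the following textbook facts on flows~\cite{AMO}. Give all edges of $F$ capacity one, and let $A,B\subseteq V$ be disjoint and nonempty. The maximum value of an $(A,B)$-flow is the minimum of $d_F(S)$ over $A\subseteq S\subseteq V\setminus B$. An integral flow that is not maximum has an augmenting path from $A$ to $B$, along which its value can be raised by one. A maximum flow can be computed in polynomial time, and the vertices reachable from $A$ in its residual graph form the unique smallest set $S$ attaining the minimum.

In the algorithms we assume that $|V(H)|\leq n$, as otherwise the answer is no. Isolated vertices of $H$ can then be deleted, since they can be mapped to any unused vertices. If nothing remains of $H$, we just test whether $G$ is $k$-connected. So we assume that $H$ is nonempty and has no isolated vertices. Weights above $W$ are truncated to $W+1$, and in running times $\log W$ stands for $\log(W+2)$.

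\section{The dichotomy}\label{sec:main}

Subsection~\ref{sec:alg} deals with graphs $H$ of bounded vertex-cover number, and Subsection~\ref{sec:hard} with all other hereditary classes.

\subsection{Algorithms}\label{sec:alg}

Fix a vertex cover $X$ of $H$ with $|X|\leq t$; one can be found by exhaustive search in time $n^{\Oh(t)}$. For $Y\subseteq V(H)\setminus X$ and an injection $\psi\colon X\cup Y\to V$, put
\[
G_\psi=G\oplus_\psi H[X\cup Y]\qquad\text{and}\qquad T=\psi(X).
\]
We call $\psi$ a \emph{seed} if $d_{G_\psi}(S)\geq k$ for every $S$ that splits $T$. This can be tested by a maximum-flow computation for each pair of vertices of $T$. The first lemma says that every solution contains a small seed.

\begin{lemma}\label{lem:seed}
Every feasible $\varphi$ restricts to a seed on some set $X\cup Y$ with $|Y|\leq 2^t$. For $k=1$, one can take $|Y|\leq 2(t-1)$.
\end{lemma}

\begin{proof}
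Let $F=G\oplus_\varphi H$. Start with $Y=\emptyset$, and repeat the following step as long as $\psi=\varphi|_{X\cup Y}$ is not a seed.

Take a set $S$ splitting $T$ with $d_{G_\psi}(S)<k$, and let $A=T\cap S$ and $B=T\setminus S$. As $G$ is $(k-1)$-connected, it carries an integral $(A,B)$-flow of value $k-1$. As $F$ is $k$-connected, this flow has an augmenting path in $F$. A shortest such path $P$ has no inner vertex in $A\cup B=T$. Every edge of $F$ outside $G$ has an end in $T$, so only the first and the last edge of $P$ can lie outside $G$. Each such edge is the image of an edge of $H$ with at most one end outside $X$. Add these at most two ends to $Y$.

Now $G_\psi$ contains both $G$ and $P$, so it carries an $(A,B)$-flow of value $k$. Hence the partition $\{A,B\}$ of $T$ never occurs again, and there are fewer than $2^{t-1}$ steps. If $k=1$, then each step joins two components of $G_\psi$ that meet $T$, so there are at most $t-1$ steps.
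\end{proof}

Next we describe the feasible extensions of a fixed seed $\psi$. Let
\[
Z=V(H)\setminus(X\cup Y)\qquad\text{and}\qquad U=V\setminus\psi(X\cup Y).
\]
An \emph{extension} of $\psi$ is an injection $\varphi\colon V(H)\to V$ that agrees with $\psi$, so it is given by an injection of $Z$ into $U$. All neighbors of a vertex $z\in Z$ are in $X$. Therefore
\begin{equation}\label{eq:cost}
\omega(\varphi)=\omega(\psi)+\sum_{z\in Z}w(z,\varphi(z)),
\qquad\text{where}\quad w(z,v)=\sum_{x\in N_H(z)}\omega(\psi(x)v)
\end{equation}
and $\omega(\psi)$ is the weight of the image of $H[X\cup Y]$. We say that $z\in Z$ is \emph{useful at} $v\in U$ if some vertex of $\psi(N_H(z))$ is not adjacent to $v$ in $G_\psi$. A nonempty set $S\subseteq V\setminus T$ is \emph{tight} if $d_{G_\psi}(S)=k-1$. Let $S_1,\ldots,S_r$ be the inclusion-wise minimal tight sets.

\begin{lemma}\label{lem:tight}
The sets $S_1,\ldots,S_r$ are pairwise disjoint and can be found in polynomial time. An extension $\varphi$ of $\psi$ is feasible if and only if
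\begin{equation}\tag{$*$}\label{eq:star}
\text{for every $i$, some $z\in Z$ has $\varphi(z)\in S_i$ and is useful at $\varphi(z)$.}
\end{equation}
\end{lemma}

\begin{proof}
If two tight sets intersect, then their intersection and their union are nonempty and avoid $T\neq\emptyset$, so each is left by at least $k-1$ edges of $G_\psi$. By~\eqref{eq:submod}, the intersection is tight. Hence distinct minimal tight sets are disjoint. For each $v\notin T$, a maximum $(\{v\},T)$-flow in $G_\psi$ gives the smallest tight set containing $v$, if there is one. The minimal sets among those found are $S_1,\ldots,S_r$.

Call an edge of $G\oplus_\varphi H$ \emph{new} if it is not in $G_\psi$. Since $G_\psi$ is $(k-1)$-connected, $\varphi$ is feasible if and only if a new edge leaves every set $S$ with $\emptyset\neq S\neq V$ and $d_{G_\psi}(S)=k-1$. As $\psi$ is a seed, such a set does not split $T$, so it or its complement is tight. Every new edge joins $T$ to $\varphi(Z)$, so it leaves a tight set exactly when its end in $\varphi(Z)$ lies in that set. Thus $\varphi$ is feasible if and only if every tight set, or equivalently every minimal one, contains a vertex $\varphi(z)$, $z\in Z$, that is incident with a new edge. This incidence means precisely that $z$ is useful at $\varphi(z)$.
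\end{proof}

Both algorithms try all seeds within the size bound of Lemma~\ref{lem:seed}. For each of them, they minimize~\eqref{eq:cost} subject to~\eqref{eq:star}, and finally they compare the best value found with $W$. By Lemmas~\ref{lem:seed} and~\ref{lem:tight}, this is correct. The seeds can be listed in time $n^{\Oh(t)}$ for $k=1$, and in time $n^{\Oh(2^t)}$ in general. It remains to carry out the minimization for one seed.

\begin{theorem}\label{thm:one}
For $k=1$ and $\beta(H)\leq t$, \SCA{} can be solved in time $n^{\Oh(t)}\log W$.
\end{theorem}

\begin{proof}
Here the sets $S_i$ are the vertex sets of the components of $G_\psi$ that avoid $T$. Every $z\in Z$ has a neighbor in $X$, so it is useful at every vertex of $S_i\cap U$. Thus~\eqref{eq:star} only asks that $\varphi(Z)$ meet every $S_i$. In particular, we discard the seed if $r>|Z|$.

Otherwise, form a network on $Z\cup U\cup\{s_0,\ldots,s_r\}$. For $z\in Z$ and $v\in U$, it has an arc $(z,v)$ of cost $w(z,v)$. Each $v\in U$ has one outgoing arc, of capacity one, which leads to $s_i$ if $v\in S_i$ and to $s_0$ if $v$ is in no $S_i$. There are also arcs $(s_i,s_0)$ for $i\geq1$. Unspecified costs are zero and unspecified capacities are infinite. Each $z\in Z$ supplies one unit, each of $s_1,\ldots,s_r$ demands one unit, and $s_0$ demands $|Z|-r$ units. The integral flows meeting these requirements correspond to the injections $Z\to U$ whose image meets every $S_i$, and the cost of a flow is the sum in~\eqref{eq:cost}. The successive shortest path algorithm~\cite{AMO} finds a cheapest one, or shows that none exists, with at most $n$ augmentations and in time $n^{\Oh(1)}\log W$.
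\end{proof}

\begin{theorem}\label{thm:all}
For every $k\geq1$ and $\beta(H)\leq t$, \SCA{} can be solved in time $n^{\Oh(2^t)}\log W$.
\end{theorem}

\begin{proof}
Partition $Z$ into $s\leq2^t$ classes $Z_1,\ldots,Z_s$ of vertices with equal neighborhoods, and pick $z_\ell\in Z_\ell$ for each $\ell$. Both $w(z,v)$ and the usefulness of $z$ at $v$ depend only on $v$ and the class of $z$. Since the sets $S_i$ are disjoint, we can list $U$ as $v_1,\ldots,v_m$ so that the vertices in $S_1$ come first, then those in $S_2$, and so on.

We scan this list, and either leave the current vertex unused or give it a vertex of some class. A \emph{state} is a triple $(j,q,h)$ with $0\leq j\leq m$, $q\in\prod_{\ell}\{0,\ldots,|Z_\ell|\}$ and $0\leq h\leq r$. It records that $j$ vertices have been scanned, that $q_\ell$ of them have received a vertex of $Z_\ell$, and that~\eqref{eq:star} holds for $S_1,\ldots,S_h$. From a state $(j-1,q,h)$ with $j\leq m$ we draw
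\begin{itemize}
\item an arc of length $0$ to $(j,q,h)$, and
\item for each $\ell$ with $q_\ell<|Z_\ell|$, an arc of length $w(z_\ell,v_j)$ to $(j,q+e_\ell,h')$. Here $e_\ell$ is the $\ell$th unit vector, $h'=h+1$ if $h<r$, $v_j\in S_{h+1}$ and $z_\ell$ is useful at $v_j$, and $h'=h$ otherwise.
\end{itemize}
Let $p=(|Z_1|,\ldots,|Z_s|)$. The paths from $(0,\mathbf{0},0)$ to states of the form $(m,p,h)$ correspond to the injections $Z\to U$, up to permutations within the classes, and the length of a path is the sum in~\eqref{eq:cost}. The sets $S_i$ are scanned in order, so a path ends with $h=r$ if and only if its injection satisfies~\eqref{eq:star}. Hence we need a shortest path from $(0,\mathbf{0},0)$ to $(m,p,r)$ in an acyclic digraph with at most $(n+1)^{2^t+2}$ vertices. This takes time $n^{\Oh(2^t)}\log W$.
\end{proof}

\subsection{Hardness}\label{sec:hard}

In this subsection $k\geq1$ is fixed. Three families of graphs $H$ have to be considered.

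\begin{lemma}[\cite{CM,Lozin}]\label{lem:ramsey}
A hereditary class $\mathcal{C}$ of unbounded vertex-cover number contains all graphs $K_s$, or all graphs $K_{s,s}$, or all graphs $sK_2$.
\end{lemma}

\begin{proof}
The ends of a maximal matching form a vertex cover, so graphs in $\mathcal{C}$ have arbitrarily large matchings $a_1b_1,a_2b_2,\ldots$. Color each pair $i<j$ by recording which of $a_ia_j$, $b_ib_j$, $a_ib_j$, $b_ia_j$ are edges. Given $s$, Ramsey's theorem for $16$ colors yields, in a large enough matching, $2s$ indices all of whose pairs have the same color. Renumber them as $1,\ldots,2s$, keeping their order.

If the color includes $a_ia_j$ or $b_ib_j$, we get $K_s$. Otherwise, if it includes $a_ib_j$, then $a_1,\ldots,a_s,b_{s+1},\ldots,b_{2s}$ induce $K_{s,s}$, and the case of $b_ia_j$ is symmetric. In the remaining case we get an induced $sK_2$. One of the three outcomes occurs for infinitely many $s$, and by heredity $\mathcal{C}$ contains the whole corresponding family.
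\end{proof}

For the first two families we use the reduction of~\cite{FGT}. Given a graph $\Gamma$ and an integer $s$, it is \NP-complete to decide whether $\Gamma$ has a subgraph $K_s$, and likewise whether it has a subgraph $K_{s,s}$~\cite[Problems GT19 and GT24]{GJ}.

\begin{lemma}\label{lem:dense}
\SCA{} with weights in $\{0,1\}$ and $W=0$ is \NP-hard when $H$ ranges over the graphs $K_s$, and also when it ranges over the graphs $K_{s,s}$.
\end{lemma}

\begin{proof}
Let $H$ be the subgraph sought in $\Gamma$, where we may assume $2\leq s\leq|V(\Gamma)|$. Add isolated vertices to $\Gamma$ so that it has more than $k$ vertices, and let $G$ be the complete graph on $V(\Gamma)$. Give weight $0$ to the edges of $\Gamma$ and weight $1$ to all other pairs. Then $G$ is $k$-connected, so every injection is feasible, and one of weight $0$ exists if and only if $\Gamma$ has a subgraph isomorphic to $H$.
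\end{proof}

\begin{lemma}\label{lem:match}
\SCA{} with weights in $\{0,1\}$ and $W=0$ is \NP-hard when $H$ ranges over the graphs $sK_2$.
\end{lemma}

\begin{proof}
We reduce from \textsc{Satisfiability}~\cite{GJ}. Take a formula with nonempty clauses $C_1,\ldots,C_m$, $m\geq1$. By repeating literals, we may assume that each clause has at least $k$ occurrences of literals. Let $N$ be the total number of occurrences.

\emph{Variables.} For each occurrence $o$, create a path $o_1o_2o_3o_4$. For each variable, arrange its occurrences cyclically and join their paths into one cycle, by an edge from $o_4$ to $o'_1$ whenever $o'$ follows $o$. Let $D$ be the union of these disjoint cycles, and let $V=V(D)$. Each cycle has exactly two perfect matchings. We read the one containing all its edges $o_2o_3$ as \emph{true}, and the one containing all its edges $o_1o_2$ as \emph{false}. Give weight $0$ to the edges of $D$ and weight $1$ to all other pairs, and let $H=(2N)K_2$. Since $|V(H)|=|V|$, the images of $E(H)$ under injections of weight $0$ are exactly the perfect matchings $M$ of $D$, and these correspond to the truth assignments.

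\emph{Clauses.} The \emph{pair} of an occurrence $o$ is $\{o_1,o_2\}$ if $o$ is positive, and $\{o_2,o_3\}$ if it is negative. Thus the pair is an edge of $M$ exactly when the literal is false. Let $Q_j$ be the union of the pairs of the occurrences in $C_j$, and let $R=V\setminus\bigcup_jQ_j$. Each of these sets has at least $2k$ vertices. A vertex of $Q_j$ has two neighbors in $D$: the other vertex of its pair, and a vertex of $R$. Consequently,
\begin{equation}\label{eq:clause}
\text{an edge of $M$ leaves $Q_j$ if and only if $C_j$ has a true literal.}
\end{equation}
To obtain $G$, make each of $R,Q_1,\ldots,Q_m$ a clique, and for every $j$ join one vertex of $Q_j$ to $k-1$ vertices of $R$ that are not adjacent to it in $D$. Then $d_G(Q_j)=k-1$, and no edge of $D$ leaving $Q_j$ belongs to $G$.

\emph{Correctness.} Let $F$ be either $G$ or $G+M$, and let $\emptyset\neq S\neq V$. If $S$ splits one of the cliques, then $d_F(S)\geq 2k-1\geq k$. Otherwise $S$ or its complement is a nonempty union of sets $Q_j$. No edge of $F$ joins two different sets $Q_j$, so $d_F(S)$ is the sum of the corresponding numbers $d_F(Q_j)$. It follows that $G$ is $(k-1)$-connected, and that $G+M$ is $k$-connected if and only if an edge of $M$ leaves every $Q_j$. By~\eqref{eq:clause}, this happens exactly when the assignment satisfies the formula.
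\end{proof}

\begin{theorem}\label{thm:hard}
Let $k\geq1$, and let $\mathcal{C}$ be a hereditary class of unbounded vertex-cover number. Then \SCA{} with $H\in\mathcal{C}$ is \NP-complete even for weights in $\{0,1\}$ and $W=0$. In particular, it is strongly \NP-complete.
\end{theorem}

\begin{proof}
The injection $\varphi$ is a certificate that can be checked in polynomial time. By Lemma~\ref{lem:ramsey}, $\mathcal{C}$ contains one of the three families, and Lemma~\ref{lem:dense} or Lemma~\ref{lem:match} gives the hardness.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Theorems~\ref{thm:all} and~\ref{thm:hard} show that, for every $k\geq 1$ and assuming $\textsf{P}\neq\NP$, \SCA{} with $H$ in a hereditary class is solvable in polynomial time exactly when the class has bounded vertex-cover number. As observed in~\cite{FGT}, the reduction from \textsc{Clique} also gives $\textsf{W}[1]$-hardness for the parameter $\beta(H)$, so the exponent of the running time is expected to depend on $t$. We do not know whether the exponent $\Oh(2^t)$ can be lowered to $\Oh(t)$ for $k\geq2$. The flow in Theorem~\ref{thm:one} does not apply directly, because a vertex of $H$ placed in a tight set need not be useful there.

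\end{document}
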